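\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}

\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\gd}{gl.dim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\title{{\sc On the representation dimension of $p$-groups of bounded rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By theorems of R.\,Rouquier and S.\,Oppermann, the representation dimension
of a modular group algebra exceeds the $p$-rank of the group. For abelian
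groups the rank also gives an upper bound. For general $p$-groups the
available upper bound is the Loewy length, which grows with the prime and
with the exponent of the group. We prove that if $P$ is a $p$-group of rank
$r$ and $p\ge 4^r-1$, then its modular group algebra has representation
dimension at most $4^r(r+1)^4$. For $p$-central groups we obtain a bound
which is quadratic in $r$, for every odd prime. It follows that the
representation dimension of a group of order $p^n$ is bounded in terms of
$n$ alone. The proof uses an explicit generator-cogenerator, obtained by
weighting the group elements according to their orders.
\end{abstract}

\section{Introduction}

The representation dimension, introduced by M.\,Auslander \cite{Auslander},
records how short the resolutions of all modules over an algebra can be
made if the summands of one suitably chosen module are allowed as terms.
(The definition is recalled in Section \ref{Sec-method}.) It is always
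finite, by a theorem of O.\,Iyama \cite{Iyama}, and R.\,Rouquier
\cite{Rouquier} showed that it takes arbitrarily large values.

For the group algebra $kG$ of a finite group over a field of characteristic
$p$, it is natural to ask which features of $G$ govern the size of this
invariant. Recall that the {\em $p$-rank} of $G$ is the largest $r$ such that
$G$ has an elementary abelian subgroup of order $p^r$. For a $p$-group we
simply call it the {\em rank}. If $r\ge 1$, then
$$\repdim(kG)\ge r+1.$$
This is due to Rouquier \cite{Rouquier} for $p=2$ and to S.\,Oppermann
\cite{Opp1} for all primes. We are concerned with the converse problem:
{\em is the representation dimension also bounded above in terms of the
$p$-rank?}

For abelian groups the answer is yes. Their group algebras are tensor
products of algebras of finite representation type, and C.\,Xi's inequality
for tensor products \cite{Xi} gives the bound $2r$. P.\,Bergh and
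K.\,Erdmann \cite{BE} transferred this bound to the symmetric groups $S_n$
with $n<p^2$. For arbitrary groups with an elementary abelian Sylow
$p$-subgroup, S.\,Peacock \cite{Peacock} obtained the bound $p^r$.

For non-abelian $p$-groups there is no such tensor decomposition. Here the
general upper bound in the literature is still the one of Auslander
\cite{Auslander}: the representation dimension of a selfinjective algebra
is at most its Loewy length. The Loewy length of $kP$ is at least the
exponent of the $p$-group $P$, so it is not controlled by the rank. To our
knowledge, a bound independent of $p$ was not available even for the
non-abelian groups of order $p^3$.

Our main result solves the problem for all $p$-groups of a given rank,
apart from finitely many primes. No assumption is made on the order, the
exponent or the nilpotency class. A $p$-group is called {\em $p$-central}
if all its elements of order $p$ are central.

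\begin{Theorem} \label{mainthm}
Let $k$ be a field of characteristic $p$ and let $P$ be a finite $p$-group
of rank $r\ge 1$.

{\rm (a)} If $p\ge 4^r-1$, then $\repdim(kP)\le 4^r(r+1)^4$.

{\rm (b)} If $p$ is odd and $P$ is $p$-central, then
$\repdim(kP)\le 8r(r+1)+1$.

\noindent
The same bounds hold for $kG$ whenever $P$ is a Sylow subgroup of the
finite group $G$ and any two distinct conjugates of $P$ intersect
trivially, in particular when $P$ is normal in $G$.
\end{Theorem}

Two consequences do not require the prime to be large.

\begin{Corollary} \label{cor}
Let $k$ be a field of characteristic $p$ and let $P$ be a group of order
$p^n>1$ and rank $r$.

{\rm (a)} For every prime $p$ we have
$\repdim(kP)\le\max\{4^{n^2},\,4^n(n+1)^4\}$.

{\rm (b)} If $p$ is odd, then $P$ has a normal subgroup $Q$ of index at
most $2^{r^3}$ with $\repdim(kQ)\le 4^r(r+1)^4$.
\end{Corollary}

We do not settle the problem for all finite groups. It remains open for
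general $p$-groups with $p<4^r-1$ (see Remark \ref{rem-small}), and for
general groups whose Sylow subgroups intersect non-trivially.

Our generator-cogenerator is a weighted form of Auslander's module
$\bigoplus_t A/J^t$, where $J$ is the radical of the algebra $A$. For a
polynomial ring modulo a power of the irrelevant ideal, a bound independent
of that power was given by Oppermann \cite{Opp2}. We show that it is enough
for the associated graded algebra to be a polynomial ring in a fixed
proportion of its degrees, subject to a non-degeneracy condition. To
arrange this for group algebras, we use filtrations of the kind introduced
by S.\,Jennings \cite{Jennings} and M.\,Lazard \cite{Lazard}, with weights
chosen so that all elements of order $p$ have roughly the same weight.

Section \ref{Sec-method} contains the definitions and a general upper
bound for filtered algebras. In Section \ref{Sec-main} we construct the
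filtration of the group algebra and prove the theorem and its corollary.


\section{Bounding representation dimensions} \label{Sec-method}

Let $A$ be a finite-dimensional algebra over a field $k$. All $A$-modules
are finitely generated left modules, and $\add M$ is the category of direct
summands of finite direct sums of copies of $M$. We call $M$ a
{\em generator-cogenerator} if $\add M$ contains the projective and the
injective modules. The {\em representation dimension} $\repdim(A)$ is the
least global dimension of the endomorphism ring of a generator-cogenerator.
Over a selfinjective algebra, such as a group algebra, every module having
$A$ as a summand is a generator-cogenerator.

A complex of $A$-modules is called {\em $M$-exact} if $\Hom_A(M,-)$ turns
it into an exact sequence. If $A\in\add M$, such a complex is itself exact.
An {\em $M$-resolution of length $l$} of a module $X$ is an $M$-exact
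complex
$$0\to B_l\to\cdots\to B_1\to B_0\to X\to 0$$
with all $B_i\in\add M$. It gives a projective resolution of length $l$ of
the $\End_A(M)$-module $\Hom_A(M,X)$. We use the following standard
criterion.

\begin{Lemma}[\cite{Auslander}] \label{criterion}
If $\Hom_A(M,X)$ has projective dimension at most $l$ over $\End_A(M)$ for
every $A$-module $X$, then $\gd\End_A(M)\le l+2$.
\end{Lemma}

Indeed, every finitely generated $\End_A(M)$-module is the cokernel of
$\Hom_A(M,f)$ for some map $f$ in $\add M$, and the kernel of
$\Hom_A(M,f)$ is $\Hom_A(M,\ker f)$.
\medskip

By a {\em filtration} of $A$ with {\em top degree} $\sigma$ we mean a chain
of two-sided ideals
$$A=F^0\supseteq F^1\supseteq\cdots\supseteq F^{\sigma}\neq F^{\sigma+1}=0$$
such that $A/F^1=k$ and $F^sF^t\subseteq F^{s+t}$, where $F^t=0$ for
$t>\sigma$. The associated graded algebra $\gr A$ has components
$\gr_tA=F^t/F^{t+1}$. We put
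$$M_t=A/F^t \qquad\mbox{and}\qquad M=\bigoplus_{t=1}^{\sigma+1}M_t .$$

In Auslander's argument, each step of a resolution lowers the Loewy length
by one. The point of the next result is that $d+1$ steps can remove $L+1$
layers at once, however large $L$ is.

\begin{Proposition} \label{window}
Let $A$ have a filtration with top degree $\sigma$, and let $d,L\ge 0$ be
integers with the following two properties.
\begin{itemize}
\item[$(*)$] There is a graded algebra $S=\bigoplus_{i\ge0}S_i$ of global
dimension at most $d$, with $S_0=k$ and all $S_i$ finite-dimensional, such
that $S/S_{>L}\cong \gr A/\gr_{>L}A$ as graded algebras.
\item[$(**)$] If $0\neq a\in\gr_sA$ with $s\le L$, then
$(\gr_tA)\,a\neq 0$ for all $0\le t\le\sigma-s$.
\end{itemize}
Put $m=\lceil(\sigma+1)/(L+1)\rceil$. Then every $A$-module has an
$M$-resolution of length at most $m(d+1)-1$.
\end{Proposition}

\noindent
{\bf Proof:} For an $A$-module $X$ and $t\ge 0$ let
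$$X[t]=\{x\in X\mid F^tx=0\}\cong\Hom_A(A/F^t,X),$$
and let $X[t]=0$ for $t<0$. These submodules increase with $t$. We have
$X[0]=0$ and $F^sX[t]\subseteq X[t-s]$.
\smallskip

(1) {\em The modules $M_u[t]$.} We claim that
\begin{equation} \label{ann}
M_u[t]=F^{u-t}/F^u
\quad\mbox{if } 0\le t\le u\le\sigma+1 \mbox{ and } u-t\le L+1.
\end{equation}
The inclusion $\supseteq$ is clear. Conversely, let $a\notin F^{u-t}$, say
$a\in F^s\setminus F^{s+1}$. Then $s\le u-t-1\le L$ and
$t+s\le u-1\le\sigma$. By $(**)$ there is some $b\in F^t$ with
$ba\notin F^{t+s+1}$. Since $F^u\subseteq F^{t+s+1}$, the class of $a$ is
not in $M_u[t]$.
\smallskip

(2) {\em Passing to graded modules.} Fix $T$ with $1\le T\le\sigma+1$ and
put $\ell=\min\{L,T-1\}$. Let $\mathcal{W}$ be the category of
finite-dimensional graded $S$-modules concentrated in degrees
$0,\ldots,\ell$. Its indecomposable projective objects are
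$U_0,\ldots,U_\ell$, where $U_j$ is the free $S$-module on one generator of
degree $j$, modulo its part in degrees $>\ell$. Factoring out the degrees
$>\ell$ is an exact operation. Applied to a graded free resolution over
$S$, it shows that $\mathcal{W}$ has global dimension at most $d$.

For an $A$-module $X$ with $F^TX=0$ define
$$\Phi(X)=\bigoplus_{i=0}^{\ell}X[T-i]\,/\,X[T-i-1],$$
with the $i$-th summand in degree $i$. The action of $A$ makes this a
graded module over $\gr A/\gr_{>L}A$, products of degree $>\ell$ being set
to zero. By $(*)$ we may regard $\Phi(X)$ as an object of $\mathcal{W}$.
Formula (\ref{ann}) gives
$$\Phi(M_{T-j})\cong U_j\qquad(0\le j\le\ell),$$
with the class of $1$ as generator. Moreover $\Phi(M_u)=0$ for $u<T-\ell$.
\smallskip

(3) {\em One step of the resolution.} Let $F^TX=0$. Choose elements
$x_\nu\in X[T-j_\nu]$ whose classes, of degrees $j_\nu$, form a minimal
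generating set of $\Phi(X)$. Put
$$B=\bigoplus_\nu M_{T-j_\nu}\ \oplus
\bigoplus_{1\le u<T-\ell}M_u\otimes_k\Hom_A(M_u,X).$$
Let $f:B\to X$ send the generator of the $\nu$-th summand to $x_\nu$, and
let it be evaluation on the remaining summands. Then $B\in\add M$ and
$F^TB=0$. By (2), the map $\Phi(f)$ is a projective cover in $\mathcal{W}$.

We have $f(B[t])=X[t]$ for all $t$. For $t<T-\ell$ this is ensured by the
second sum in $B$. For $T-\ell\le t\le T$ the surjectivity of $\Phi(f)$
gives $X[t]=f(B[t])+X[t-1]$, and the claim follows by induction on $t$.
For $t>T$ both sides are the same as for $t=T$.

Let $K=\ker f$. Since $K[t]=K\cap B[t]$, the sequence
$$0\to K[t]\to B[t]\to X[t]\to 0$$
is exact for every $t$. Hence $0\to K\to B\to X\to 0$ is $M$-exact, and
$$0\to\Phi(K)\to\Phi(B)\to\Phi(X)\to 0$$
is exact. Thus $F^TK=0$, and $\Phi(K)$ is the first syzygy in a minimal
projective resolution of $\Phi(X)$ in $\mathcal{W}$.
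\smallskip

(4) {\em Iteration.} Applying (3) $d+1$ times with the same $T$, we obtain
an $M$-exact sequence
$$0\to Y\to B_d\to\cdots\to B_0\to X\to 0$$
with $B_i\in\add M$ and $F^TY=0$, in which $\Phi(Y)$ is the $(d+1)$-st
minimal syzygy of $\Phi(X)$. So $\Phi(Y)=0$, which means that
$Y=Y[T-\ell-1]$. If $T\le L+1$, then $Y=0$. Otherwise $F^{T-(L+1)}Y=0$,
and we repeat the construction for $Y$ with $T-(L+1)$ in place of $T$.

For an arbitrary module $X$ we can start with $T=\sigma+1$, and the process
ends after $m$ rounds. Splicing the sequences gives an $M$-resolution with
$m(d+1)$ terms in $\add M$.
$\hfill\diamond$


\section{Proof of the main theorem} \label{Sec-main}

From now on $k$ has characteristic $p$, and $P\neq 1$ is a finite
$p$-group. We write $[g,h]=g^{-1}h^{-1}gh$, and $Z_j(P)$ for the terms of
the upper central series. The subgroup generated by all $p$-th powers is
denoted by $P^p$. We need four classical facts, for which we refer to
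Huppert's book.

\begin{Lemma}[\cite{Huppert}, Kapitel III] \label{classical}
Let $p$ be odd.

{\rm (i)} {\rm (P.\,Hall; 10.13)} If $|P:P^p|<p^p$, then $P$ is regular.

{\rm (ii)} {\rm (P.\,Hall; 10.5, 10.6)} Let $P$ be regular and $a\ge 0$.
Then the elements $g$ with $g^{p^a}=1$ form a subgroup, and
$[g^{p^a},h]=1$ holds if and only if $[g,h]^{p^a}=1$.

{\rm (iii)} {\rm (J.\,Alperin; 12.1)} If $E$ is maximal among the
elementary abelian normal subgroups of $P$, then every element of order $p$
of $C_P(E)$ lies in $E$.

{\rm (iv)} {\rm (J.\,Thompson; 12.3)} If every abelian normal subgroup of
$P$ can be generated by $r$ elements, then every subgroup of $P$ can be
generated by $r(r+1)/2$ elements.
\end{Lemma}

Apart from (i) and (ii), all we use about regular $p$-groups is that their
quotients are regular, which is immediate from the definition.

The group-theoretic input for our construction is a series of the following
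kind.

\begin{Definition} {\em
Let $c\ge 1$. A {\em $c$-periodic series} of $P$ is a chain
$1=H_0\le H_1\le H_2\le\cdots$ of characteristic subgroups with union $P$
such that, for all $n\ge 0$ and $g\in P$,
$$[H_{n+1},P]\le H_n
\qquad\mbox{and}\qquad
\big(\,g\in H_{n+c}\iff g^p\in H_n\,\big).$$
Repeated terms are allowed. Note that $H_c=\{g\in P\mid g^p=1\}$.}
\end{Definition}

\begin{Lemma} \label{series}
Let $P$ have rank $r$.

{\rm (a)} If $p\ge 4^r-1$, then $P$ has a $c$-periodic series with
$c=2r-1$ and $|H_c|\le p^{r(r+1)/2}$.

{\rm (b)} If $p$ is odd and $P$ is $p$-central, then $P$ has a
$1$-periodic series with $|H_1|=p^r$.
\end{Lemma}

\noindent
{\bf Proof:} (a) We first note that a $p$-group of exponent $p$ and rank at
most $s$ has order at most $p^{s(s+1)/2}$. Indeed, a maximal abelian normal
subgroup is elementary abelian of order at most $p^s$ and is its own
centralizer. So the quotient by it embeds in the group of unitriangular
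$s\times s$ matrices over $\mathbb{F}_p$.

By Lemma \ref{classical}(iv), the group $P/P^p$ has rank at most
$s=r(r+1)/2$. Since $s\le 2^r-1$, we have $s(s+1)/2\le 4^r-2<p$. Hence $P$
is regular by Lemma \ref{classical}(i). In particular
$\Omega=\{g\in P\mid g^p=1\}$ is a subgroup. It has rank $r$, so
$|\Omega|\le p^{r(r+1)/2}$.

Choose $E$ as in Lemma \ref{classical}(iii). The group $P/C_P(E)$ embeds in
the group of unitriangular $r\times r$ matrices, so it has class at most
$r-1$. Thus forming the commutator with $P$ successively $r-1$ times takes
$\Omega$ into $\Omega\cap C_P(E)=E$. As $|E|\le p^r$, a further $r$ steps
lead to the trivial group. Therefore $\Omega\le Z_c(P)$ for $c=2r-1$.

Put $K_j=\Omega\cap Z_j(P)$, so that $K_0=1$ and $K_c=\Omega$, and define
$$H_{ac+j}=\{g\in P\mid g^{p^a}\in K_j\}\qquad(a\ge 0,\ 0\le j\le c).$$
The two definitions of $H_{(a+1)c}$ agree. These sets increase, exhaust $P$
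and are invariant under $\Aut(P)$, and they satisfy
$g\in H_{n+c}\iff g^p\in H_n$. They are subgroups by Lemma
\ref{classical}(ii), applied to $P/K_j$. Finally, let $g\in H_{ac+j}$ with
$1\le j\le c$, and let $h\in P$. Then $[g^{p^a},h]\in K_{j-1}$. Lemma
\ref{classical}(ii), applied to $P/K_{j-1}$, gives
$[g,h]^{p^a}\in K_{j-1}$, that is, $[g,h]\in H_{ac+j-1}$.
\smallskip

(b) By a theorem of J.\,Buckley (\cite{Buckley}, Theorem 1), in a
$p$-central group of odd order the sets $H_n=\{g\mid g^{p^n}=1\}$ are
subgroups and form a central series. This series is $1$-periodic. The
subgroup $H_1$ is elementary abelian and contains every elementary abelian
subgroup, so it has order $p^r$.
$\hfill\diamond$
\medskip

We now turn a periodic series into a filtration of the group algebra.

\begin{Proposition} \label{filtration}
Let $P$ have a $c$-periodic series with $|H_c|=p^d$, and suppose that
$p\ge 2^{c+1}-1$. Then $A=kP$ has an $\Aut(P)$-invariant filtration with
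$$\gr A\cong k[x_1,\ldots,x_d]/(x_1^{q_1},\ldots,x_d^{q_d}),
\qquad \deg x_i=w_i\ge 1,$$
and there are integers $W$ and $h$ such that, for all $i$,
\begin{equation} \label{sizes}
w_1=1,\qquad w_i\le h<W/2,\qquad W\le q_iw_i<2^{c+1}W.
\end{equation}
\end{Proposition}

\noindent
{\bf Proof:} Let $N\ge 1$ be minimal with $H_N=P$.
\smallskip

(1) {\em The weights.} Choose $\rho\in\{1,\ldots,c\}$ with
$\rho\equiv N\pmod c$, and put
$$\omega_j=
\begin{cases}
2^{j+1}-1 & \mbox{for } 0\le j<\rho,\\
\lfloor (p+1)/2^{c-j}\rfloor-1 & \mbox{for } \rho\le j\le c.
\end{cases}$$
Then $\omega_0=1$ and $\omega_c=p$, so we can extend the sequence to all
$j\ge 0$ by the rule $\omega_{j+c}=p\,\omega_j$. We claim that
\begin{equation} \label{weights}
\omega_{j+1}>2\omega_j\quad(j\ge 0)
\qquad\mbox{and}\qquad
\omega_{N+c-1}<2^{c+1}\omega_N .
\end{equation}
For the first assertion it suffices to check
$\omega_{j+1}+1\ge 2(\omega_j+1)$ for $0\le j<c$. For $j<\rho-1$ this is an
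equality. For $j=\rho-1$ it follows from $p+1\ge 2^{c+1}$, and for
$j\ge\rho$ from $\lfloor 2y\rfloor\ge 2\lfloor y\rfloor$. For the second
assertion, note that $\omega_\rho\ge 3$, and so
$2\omega_\rho\ge\omega_\rho+2>2^{\rho-c}p$. Hence
$$\frac{\omega_{N+c-1}}{\omega_N}
=\frac{\omega_{\rho+c-1}}{\omega_\rho}
=\frac{p\,(2^\rho-1)}{\omega_\rho}<2^{c+1}.$$

Give each $g\in H_n\setminus H_{n-1}$ the weight $w(g)=\omega_{N-n}$, and
put $w(1)=\infty$. Since the series is central, (\ref{weights}) yields, for
all $g,g'\neq 1$,
\begin{equation} \label{comm}
w([g,g'])>2\max\{w(g),w(g')\}\ge w(g)+w(g').
\end{equation}

(2) {\em The filtration.} Let $F^t$ be the $k$-span of all products
$(g_1-1)\cdots(g_s-1)$ with $s\ge 0$, $g_i\neq 1$ and
$w(g_1)+\cdots+w(g_s)\ge t$. Then $F^0=A$, the ideal $F^1$ is the
augmentation ideal, and $F^sF^t\subseteq F^{s+t}$. The augmentation ideal
is nilpotent, so $F^t=0$ for large $t$. The filtration is
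$\Aut(P)$-invariant because the subgroups $H_n$ are characteristic.

For $1\le n\le N$, let $\theta_n:H_n\to\gr_{\omega_{N-n}}A$ send $g$ to the
class of $g-1$. The identity
$$gg'-1=(g-1)+(g'-1)+(g-1)(g'-1)$$
shows that $\theta_n$ is a homomorphism into the additive group, and it
vanishes on $H_{n-1}$. Its image $V_n$ is an $\mathbb{F}_p$-subspace of
$\gr A$. Put $V_n=0$ for $n>N$, and $V=\bigoplus_nV_n$. By construction,
$V$ generates the $k$-algebra $\gr A$. This algebra is commutative, by
(\ref{comm}) and the identity
$$(g-1)(g'-1)-(g'-1)(g-1)=g'g\,([g,g']-1).$$

(3) {\em The structure of $\gr A$.} Let $\varphi$ be the
$\mathbb{F}_p$-linear map $x\mapsto x^p$ on $\gr A$. Since
$(g-1)^p=g^p-1$, we have $\varphi(V_n)=0$ for $n\le c$, and
\begin{equation} \label{frob}
\varphi(\theta_n(g))=\theta_{n-c}(g^p)\qquad(c<n\le N,\ g\in H_n).
\end{equation}
In particular $\varphi(V)\subseteq V$. Fix an $\mathbb{F}_p$-basis of $V$.
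In a monomial in the basis elements, any $p$-th power can be replaced by a
linear combination of basis elements, and this lowers the number of
factors. So the monomials with all exponents less than $p$ span $\gr A$.
There are $|V|$ of them, whence
$$|P|=\dim_k\gr A\le |V|=\prod_n|V_n|\le\prod_n|H_n:H_{n-1}|=|P|.$$
Equality holds throughout, and therefore $\ker\theta_n=H_{n-1}$.

Now (\ref{frob}) and the periodicity of the series show that $\varphi$ maps
$V_n$ injectively into $V_{n-c}$ for $n>c$. The kernel of $\varphi$ on $V$
is thus $V_1\oplus\cdots\oplus V_c$, which has dimension $d$. In each $V_n$
choose a basis of a complement of $\varphi(V_{n+c})$. The chosen elements
and their non-zero images under the powers of $\varphi$ form a Jordan basis
for $\varphi$ on $V$. Hence exactly $d$ elements $x_1,\ldots,x_d$ have been
chosen. Let $w_i$ be the degree of $x_i$, and let $q_i$ be the least power
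of $p$ with $x_i^{q_i}=0$. Then $x_1,\ldots,x_d$ generate $\gr A$, and
$q_1\cdots q_d=|V|=\dim_k\gr A$. This gives the stated presentation.
\smallskip

(4) {\em The degrees.} Put $W=\omega_N$ and $h=\omega_{N-1}$. Then
$w_i\le h<W/2$ by (\ref{weights}). The space $V_N$ is non-zero and lies in
degree $\omega_0=1$, and $V_{N+c}=0$. So we can number the generators such
that $w_1=1$. Finally, $x_i^{q_i/p}$ is a non-zero element of some $V_n$
with $1\le n\le c$. Hence $q_iw_i=p\,\omega_{N-n}=\omega_{N+c-n}$ lies
between $\omega_N$ and $\omega_{N+c-1}$, and (\ref{weights}) gives the last
part of (\ref{sizes}).
$\hfill\diamond$
\medskip

It remains to combine the two propositions.
\medskip

\noindent
{\bf Proof of Theorem \ref{mainthm}:} Take the $c$-periodic series from
Lemma \ref{series}, and write $|H_c|=p^d$. In both cases of the theorem we
have $p\ge 2^{c+1}-1$. Filter $A=kP$ as in Proposition \ref{filtration},
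and let $M=\bigoplus_{t=1}^{\sigma+1}A/F^t$. The top degree is
$\sigma=\sum_i(q_i-1)w_i$.
\medskip

\noindent
{\bf (I) The group $P$.} We check the hypotheses of Proposition
\ref{window} for $L=W-h$.
\smallskip

(1) {\em Property $(*)$.} All relations $x_i^{q_i}$ have degree at least
$W>L$. So we can take $S=k[x_1,\ldots,x_d]$, which has global dimension $d$
by Hilbert's syzygy theorem.
\smallskip

(2) {\em Property $(**)$.} Let $0\neq a\in\gr_sA$ with $s\le L$, and let
$x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ be a basis monomial occurring in $a$.
Consider the monomials $b=x_1^{\beta_1}\cdots x_d^{\beta_d}$ with
$0\le\beta_i\le q_i-1-\alpha_i$. Each of them satisfies $ba\neq 0$, since
the non-zero products of $b$ with distinct basis monomials are distinct
basis monomials.

We claim that their degrees fill the interval from $0$ to $\sigma-s$. Start
with $b=1$ and raise $\beta_2,\ldots,\beta_d$ to their maximal values, one
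unit at a time. Each step raises the degree by at most $h$. The variable
$x_1$ has degree $1$, and $\beta_1$ runs through
$$q_1-\alpha_1\ge W-L=h$$
consecutive values. So all the gaps are filled. The largest degree is
$\sigma-s$, and the claim follows.
\smallskip

(3) {\em The estimate.} By (\ref{sizes}) we have
$\sigma+1\le\sum_iq_iw_i<2^{c+1}dW$ and $L+1>W/2$. Hence
$m\le 2^{c+2}d$ in Proposition \ref{window}, and every $kP$-module has an
$M$-resolution of length at most
$$l=2^{c+2}d(d+1)-1.$$
Since $M$ has $kP$ as a summand, Lemma \ref{criterion} gives
$\repdim(kP)\le l+2$.

In case (a) we have $c=2r-1$ and $d\le r(r+1)/2$. Then
$d(d+1)\le (r+1)^4/4$, and
$$l+2\le\tfrac12\,4^r(r+1)^4+1\le 4^r(r+1)^4.$$
In case (b) we have $c=1$ and $d=r$, so $l+2=8r(r+1)+1$.
\medskip

\noindent
{\bf (II) The group $G$.} We use the induction argument of Bergh and
Erdmann \cite{BE}. Write $\Ind$ and $\Res$ for induction and restriction
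between $P$ and $G$. The module $\Ind M$ is a generator-cogenerator for
$kG$. Let $X$ be a $kG$-module, and let $\mathbf{B}$ be an $M$-resolution
of $\Res X$ of length at most $l$, including the term $\Res X$.

By Mackey's formula and the hypothesis on the conjugates of $P$, the
complex $\Res\Ind\mathbf{B}$ is a direct sum of complexes of two kinds.
Those of the first kind are twists of $\mathbf{B}$ by elements of $N_G(P)$.
They are $M$-exact, because $M$ is isomorphic to each of its twists by
$\Aut(P)$. Those of the second kind are induced from exact complexes for
the trivial subgroup, and so they are split exact. Hence
$$\Hom_{kG}(\Ind M,\Ind\mathbf{B})\cong\Hom_{kP}(M,\Res\Ind\mathbf{B})$$
is exact. Thus $\Hom_{kG}(\Ind M,\Ind\Res X)$ has projective dimension at
most $l$ over $\End_{kG}(\Ind M)$. The index of $P$ is prime to $p$, so $X$
is a summand of $\Ind\Res X$, and the same bound holds for
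$\Hom_{kG}(\Ind M,X)$. Lemma \ref{criterion} now gives
$\repdim(kG)\le l+2$.
$\hfill\diamond$
\medskip

\noindent
{\bf Proof of Corollary \ref{cor}:} If $p\ge 4^r-1$, both parts follow from
Theorem \ref{mainthm}(a), using $r\le n$ and $Q=P$. So let $p<4^r-1$.

(a) By Auslander's bound, $\repdim(kP)$ is at most the Loewy length of
$kP$, which is at most $p^n<4^{n^2}$.

(b) Choose $E$ as in Lemma \ref{classical}(iii) and put $Q=C_P(E)$. This is
a $p$-central normal subgroup of rank at most $r$, and its index is at most
$p^{r(r-1)/2}\le 2^{r^3}$. By Theorem \ref{mainthm}(b) we have
$\repdim(kQ)\le 8r(r+1)+1\le 4^r(r+1)^4$.
$\hfill\diamond$

\begin{Remark} {\em
For groups of exponent $p$, the radical filtration gives much smaller
constants. Let $P$ have exponent $p$ and order $p^n$, let its $i$-th lower
central factor have order $p^{n_i}$, and put $D=\sum_i i\,n_i$. By the
theorems of Jennings \cite{Jennings} and Quillen \cite{Quillen}, the
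algebra $\gr kP$ is the enveloping algebra of an $n$-dimensional positively
graded Lie algebra, modulo the $p$-th powers of a homogeneous basis, and
$\sigma=(p-1)D$. So $(*)$ holds with $d=n$ and $L=p-1$. Property $(**)$
holds because $\gr kP$ is generated in degree $1$ and, being a local
Frobenius algebra, has socle $\gr_\sigma kP$. Here $m\le D$, and we obtain
$$\repdim(kP)\le (n+1)D+1\le\tfrac12\,n(n+1)^2+1 .$$
For the non-abelian group of order $p^3$ and exponent $p$, the first bound
equals $17$, while the Loewy length is $4p-3$.}
\end{Remark}

\begin{Remark} \label{rem-small} {\em
Our method needs some restriction on $p$ or on $P$, because it requires all
elements of order $p$ to have comparable weights. A dihedral group of order
$2^{n+2}$ has rank $2$ and is generated by two involutions $a$ and $b$. For
any weight function with $w(gg')\ge\min\{w(g),w(g')\}$ and
$w(g^2)\ge 2w(g)$, the involution $(ab)^{2^n}$ has weight at least
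$2^n\min\{w(a),w(b)\}$. We do not know whether a bound in terms of the rank
holds for all $p$-groups at the remaining primes.}
\end{Remark}


\end{document}
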